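\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\agents}{\mathcal{A}}
\newcommand{\items}{\mathcal{E}}
\newcommand{\fP}{\mathcal{P}}
\newcommand{\NSW}{\operatorname{NSW}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eu}{\gamma_0}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\mz}{\mathbf{z}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vs}{\mathbf{s}}

\title{The Exact Worst-Case Efficiency of the Probabilistic Serial\\ Mechanism and of Envy-Free Lotteries}
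\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Probabilistic Serial (PS) mechanism assigns items to $n$ agents using only their rankings. Garg, Tao, and V\'egh proved that under cardinal utilities it loses a factor of at most $\ln n+1$, both in Pareto efficiency and in Nash welfare.

We determine both losses exactly, for every $n$. They are $\ln n-\ln\ln n+\eu+o(1)$ and $\ln n-\ln\ln n+\eu+\ee-2+o(1)$, respectively, where $\eu$ is Euler's constant. For every $n$, PS has the best Nash welfare guarantee of all ordinal mechanisms, and random serial dictatorship is within a factor $1+1/n$ of it. The bounds for PS extend to submodular supply constraints.

We also improve the efficiency of envy-free lotteries computable in polynomial time from $\ee^{1/\ee}\approx1.445$ to $1.17$. This follows by identifying the exact price of envy-freeness for Nash welfare, a constant between $1.16$ and $1.17$. If every agent must receive an item with probability one, we obtain $(4/3+\varepsilon)$-Pareto efficiency.

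For chores, the loss of PS was known to lie between $n/4$ and $n$. We show that it equals $(n-1)/2+1/n$.
\end{abstract}

\section{Introduction}
In the random assignment problem, a set $\items$ of $m$ indivisible items is to be distributed by lottery among a set $\agents$ of $n\le m$ agents. Each agent can use one item, and there is no money. An \emph{allocation} is a matrix $\mx\in\Rp^{\agents\times\items}$ whose row and column sums are at most one, where $x_{ij}$ is the probability that agent $i$ gets item $j$. Agent $i$ has utilities $u_{ij}\ge0$, not all zero, and values her bundle $\mx_i$ at $u_i(\mx_i)=\sum_j u_{ij}x_{ij}$. The allocation is \emph{envy-free} if $u_i(\mx_i)\ge u_i(\mx_{i'})$ for all $i,i'$.

An \emph{ordinal mechanism} computes an allocation from strict preference orders $\succ_i$ alone. The utilities may be any numbers \emph{consistent} with these orders, meaning that $u_{ij}\ge u_{ij'}$ whenever $j\succ_i j'$. The central example is the \emph{probabilistic serial} (PS) mechanism of Bogomolnaia and Moulin~\cite{BM}. During the time interval $[0,1]$, every agent eats her favorite remaining item at unit speed, and the amounts eaten are the probabilities. The outcome is envy-free for all consistent utilities, but another lottery may be better for everyone.

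\subsection{Efficiency bounds under cardinal utilities}
Let $\NSW(\mx)=\prod_i u_i(\mx_i)^{1/n}$ denote the Nash welfare. We measure the inefficiency of an allocation $\my$ by its \emph{Pareto ratio} and its \emph{Nash ratio},
\[
\max_{\mx}\ \min_{i\in\agents}\frac{u_i(\mx_i)}{u_i(\my_i)}
\qquad\text{and}\qquad
\max_{\mx}\frac{\NSW(\mx)}{\NSW(\my)}\,,
\]
where $\mx$ ranges over all allocations. The first is at most the second. The Pareto ratio is the infimum of the $\gamma$ for which $\my$ is \emph{$\gamma$-Pareto efficient} in the sense of Immorlica, Lucier, Weyl, and Mollner~\cite{ILWM}: no allocation multiplies every utility by at least $\gamma$ and some utility by more.

Let $P_n$ and $N_n$ be the suprema of the two ratios of PS over all instances with $n$ agents. Immorlica et al.\ proved $P_n=\Omega(\ln n)$. Garg, Tao, and V\'egh~\cite{GTV} proved $N_n\le H_n\le\ln n+1$, where $H_n$ is the harmonic number, and so settled the order of growth. Our main theorem gives the exact values. The leading term $\ln n$ of their bound turns out to be correct, while the bound itself exceeds the truth by an amount that tends to infinity.

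\begin{theorem}\label{thm:main}
For every $n$, the ratios $P_n$ and $N_n$ are given by the formulas~\eqref{eq:exact}. They are attained when all agents have the same preference order and all utilities are $0$ or $1$. With $\eu=0.577\ldots$ denoting Euler's constant,
\[
P_n=\ln n-\ln\ln n+\eu+o(1)\,,\qquad N_n=\ln n-\ln\ln n+\eu+\ee-2+o(1)\,.
\]
For every $n$, no ordinal mechanism has worst-case Nash ratio below $N_n$. No ordinal mechanism that gives equal bundles to agents with equal orders has worst-case Pareto ratio below $P_n$.
\end{theorem}

Theorem~\ref{thm:asymp} reduces the error terms to $O(\ln^2n/n)$. The last statement needs some fairness condition, because an allocation that gives one agent her favorite item has Pareto ratio $1$.

As in~\cite{GTV}, we start from the fact that $k$ items cannot be exhausted before time $k/n$. The new step is a lossless reduction. Any vector of improvement factors over PS is dominated by one that occurs in an instance with a common order. This leaves a one-dimensional packing problem. The saving of $\ln\ln n$ arises because an agent who is to gain a factor $\gamma$ must gain it on the first $n/\gamma$ items to be exhausted.

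The reduction also applies to \emph{random serial dictatorship} (RSD), the strategyproof mechanism in which the agents choose items in a uniformly random order.

\begin{theorem}\label{thm:rsd}
The worst-case Nash ratio of RSD lies between $N_n$ and $(1+1/n)N_n$.
\end{theorem}

\paragraph{Submodular constraints.}
Fujishige, Sano, and Zhan~\cite{FSZ} generalized PS to supplies given by the polymatroid of a submodular function $\rho$. The bound $\ln n+1$ is proved in~\cite{GTV} for this model too, assuming $\rho(\{j\})\ge1$ for all items $j$. We improve it under the same assumption.

\begin{theorem}\label{thm:submod}
If $\rho$ is integer valued, the submodular eating algorithm has Pareto ratio at most $P_n$ and Nash ratio at most $N_n$. For real valued $\rho$, the two ratios are at most $\ln n-\ln\ln n+1+o(1)$ and $\ln n-\ln\ln n+\ee-1+o(1)$, respectively.
\end{theorem}

\subsection{Efficiency of envy-free lotteries}
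When the utilities are known, an envy-free and Pareto efficient allocation exists~\cite{HZ}, but finding one is PPAD-hard, as shown by Tr\"obst and Vazirani~\cite{TV}. They asked how much efficiency is compatible with exact envy-freeness in polynomial time. The answer in~\cite{GTV} is to maximize Nash welfare over the envy-free allocations. A comparison with a market equilibrium shows that this loses a factor of at most $\ee^{1/\ee}\approx1.445$. We determine the exact Nash ratio of this convex program, which is the \emph{price of envy-freeness} for Nash welfare.

\begin{theorem}\label{thm:ef}
Let $\Lambda\in(1.16,1.17)$ be the constant of Definition~\ref{def:Lambda}. Every instance, also under submodular constraints, has an envy-free allocation with Nash ratio at most $\Lambda$. This fails for every smaller constant, already in the random assignment problem. An envy-free allocation that is $1.17$-Pareto efficient, and has Nash ratio at most $1.17$, can be computed in polynomial time.
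\end{theorem}

The proof uses no market equilibrium. We dualize the supply constraints and let all agents choose from one menu, in which more expensive bundles have smaller total probability. The best menu solves a differential equation, and the same equation yields the worst instances.

As in~\cite{GTV}, an agent may be left unassigned with positive probability. If this is forbidden, $\ee^{1/\ee}$ is optimal for Nash welfare (Example~\ref{ex:complete}), but it can still be improved for Pareto efficiency. Call an allocation \emph{complete} if all its row sums equal one.

\begin{theorem}\label{thm:complete}
For every $\varepsilon>0$, a complete, envy-free, and $(4/3+\varepsilon)$-Pareto efficient allocation for the random assignment problem can be computed in polynomial time.
\end{theorem}

We do not claim that $1.17$ or $4/3$ is the best Pareto ratio achievable in polynomial time.

\subsection{The PS mechanism for chores}
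For chores, agent $i$ has disutilities $d_{ij}>0$ and all allocations must be complete. Garg, Tao, and V\'egh showed that the worst-case Pareto ratio of PS is between $n/4$ and $n$, and that it is unbounded if zero disutilities are allowed. We close the gap.

\begin{theorem}\label{thm:chores}
For chores with positive disutilities and $n\ge2$, the worst-case Pareto ratio of PS is exactly $\frac{n-1}{2}+\frac1n$. No ordinal mechanism that gives equal bundles to agents with equal orders does better.
\end{theorem}

We leave open whether a polynomial-time algorithm that uses the disutilities can combine envy-freeness with a sublinear ratio.

\subsection{Further related work}
Reducing to binary utilities and permuting the agents at random are standard devices in the analysis of ordinal mechanisms; see, for example, \cite{FFZ} on utilitarian welfare in matching. Ebadian, Kahng, Peters, and Shah~\cite{EKPS} proved logarithmic bounds for Nash welfare in voting. Abebe, Cole, Gkatzelis, and Hartline~\cite{ACGH} compare each agent separately with her utility in the Nash welfare optimum, a benchmark under which ordinal mechanisms lose a linear factor. For RSD, a logarithmic lower bound on the Pareto ratio appears in~\cite{ILWM}, and we know of no earlier logarithmic upper bound. Connor et al.~\cite{Connor} recently proved that RSD is $\sqrt2$-envy-free. We use a standard insertion property of serial dictatorships that also appears there.

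Withholding resources as a substitute for payments is the idea behind money burning~\cite{HR} and the partial allocation mechanism of Cole, Gkatzelis, and Goel~\cite{CGG}. Describing a menu by its convex indirect utility function is classical~\cite{Myerson}. The constant $\ee^{1/\ee}$ in~\cite{GTV} comes from the bound in~\cite{GTV2} on the Nash welfare of market equilibria. Recent work on Hylland--Zeckhauser equilibria includes hardness of approximation~\cite{BLXZ} and an algorithm with additive error about $0.076$~\cite{LTY}. Such approximate equilibria need not be exactly envy-free.

\section{Efficiency of the eating algorithm}\label{sec:ps}
\subsection{Model and preliminaries}
We write $[n]=\{1,\dots,n\}$, $\mx_i(S)=\sum_{j\in S}x_{ij}$, and $|\mx_i|=\mx_i(\items)$. A \emph{top set} of agent $i$ is a nonempty initial segment of $\succ_i$. Every consistent utility vector is a nonnegative combination of indicator vectors of top sets. Hence, if $\my_i(S)>0$ for all top sets $S$, then for every bundle $\mx_i$ there is a top set $S_i$ with
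\begin{equation}\label{eq:top}
\frac{u_i(\mx_i)}{u_i(\my_i)}\le\frac{\mx_i(S_i)}{\my_i(S_i)}\,.
\end{equation}

\paragraph{The submodular model.}
Let $\rho:2^\items\to\Rp$ be monotone and submodular, with $\rho(\emptyset)=0$ and $\rho(\{j\})\ge1$ for all $j$. Let $\fP(\rho)=\{\mz\ge0:\mz(S)\le\rho(S)\ \forall S\subseteq\items\}$. An allocation is now a matrix $\mx\ge0$ with $|\mx_i|\le1$ for all $i$ and $\sum_i\mx_i\in\fP(\rho)$. The random assignment problem is the case $\rho(S)=|S|$.

In the eating algorithm of~\cite{FSZ}, let $\mz(t)$ be the total consumption at time $t$. A set $S$ is \emph{tight} at time $t$ if $\mz(t)(S)=\rho(S)$. By submodularity, the union $T(t)$ of all tight sets is tight. Each agent eats her favorite item outside $T(t)$ at unit speed, until $t=1$ or $T(t)=\items$. The sets $T(t)$ increase with $t$, and $\rho(T(t))\le nt$. Agent $i$ eats from a top set $S$ exactly as long as $S\not\subseteq T(t)$. Thus the output $\my$ satisfies $\my_i(S)>0$, and
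\begin{equation}\label{eq:time}
t=\my_i(S)<1\quad\Longrightarrow\quad S\subseteq T(t)\,.
\end{equation}

\subsection{Threshold profiles}
\begin{definition}
A \emph{profile} is a pair $(k,a)\in[1,n]^n\times[0,1]^n$ such that
\begin{equation}\label{eq:profile}
\sum_{i:\,k_i\le\ell}a_i\le\ell\qquad\text{for all }\ell\ge1\,.
\end{equation}
It is \emph{integral} if all $k_i$ are integers. The \emph{gain} of agent $i$ is $r_i=na_i/k_i$.
\end{definition}

\begin{lemma}\label{lem:reduce}
Let $\my$ be the output of the eating algorithm, let $\mx$ be an allocation, and let $S_i$ be a top set of each agent $i$. There is a profile with $a_i=\mx_i(S_i)$ and $k_i\le n\,\my_i(S_i)$ for all $i$. It is integral if $\rho$ is integer valued. In particular, some such profile satisfies $u_i(\mx_i)/u_i(\my_i)\le r_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $t_i=\my_i(S_i)$. If $t_i=1$, set $k_i=n$. Otherwise set $k_i=\rho(T(t_i))$, which lies in $[1,nt_i]$ by~\eqref{eq:time}. Condition~\eqref{eq:profile} is trivial for $\ell\ge n$. For $\ell<n$, among the agents with $k_i\le\ell$, if there are any, let $i^*$ have the largest $t_i$. By~\eqref{eq:time}, the sets $S_i$ of all these agents lie in $T(t_{i^*})$. Feasibility of $\mx$ bounds the sum of their $a_i$ by $\rho(T(t_{i^*}))=k_{i^*}\le\ell$. For the last statement, choose the $S_i$ as in~\eqref{eq:top}.
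\end{proof}

\begin{lemma}\label{lem:layout}
Let $(k,a)$ be a profile and let $\pi:[1,\infty)\to\Rp$ be nonincreasing.
\begin{enumerate}[(i)]
\item We have $\sum_ia_i\pi(k_i)\le\pi(1)+\int_1^\infty\pi$. If the profile is integral, then $\sum_ia_i\pi(k_i)\le\sum_{\ell=1}^\infty\pi(\ell)$.
\item If the profile is integral, there is an allocation of the unit-supply items $1,\dots,n$ in which each agent $i$ gets a total of $a_i$, all from items in $[k_i]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sort the agents so that $k_1\le\dots\le k_n$. Let $I_i=(a_1+\dots+a_{i-1},\,a_1+\dots+a_i]$. These intervals are disjoint, and $I_i\subseteq(0,k_i]$ by~\eqref{eq:profile}. For $s\in I_i$ we therefore have $\pi(k_i)\le\pi(\max\{1,s\})$, and $\pi(k_i)\le\pi(\lceil s\rceil)$ in the integral case. Integrating over $s$ gives (i). For (ii), let $x_{ij}$ be the length of $I_i\cap(j-1,j]$.
\end{proof}

The next lemma bounds the gains. In it, $\eta(q)$ stands for $1+\ln q$. If the profile is integral, $\eta(q)$ may also be taken to be $H_{\lfloor q\rfloor}$, provided that $q$ is an integer in part (ii).

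\begin{lemma}\label{lem:upper}
Let $r_1,\dots,r_n$ be the gains of a profile.
\begin{enumerate}[(i)]
\item If $q>0$ and $r_i\ge n/q$ for all $i$, then $q\ge1$ and $n\le q\,\eta(q)$.
\item For every $q\ge1$, \ $\displaystyle\frac1n\sum_i\ln r_i\le\ln\frac nq-1+\frac qn\bigl(\eta(q)+\ee-2\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) we have $a_i/k_i\ge1/q$, and so $1\le k_i\le q$. Apply Lemma~\ref{lem:layout}(i) with $\pi(\ell)=1/\ell$ for $\ell\le q$ and $\pi(\ell)=0$ otherwise.

For (ii), define the nonincreasing function
\[
\pi(\ell)=\begin{cases}q/\ell&\text{if }\ell\le q\,,\\ 1-\ln(\ell/q)&\text{if }q\le\ell\le\ee q\,,\\ 0&\text{if }\ell\ge\ee q\,.\end{cases}
\]
We claim that $\ln(aq/\ell)\le a\pi(\ell)-1$ for all $a\in(0,1]$. In the first range, this is the inequality $\ln s\le s-1$. In the other two, $\pi(\ell)\le1$, so $\ln a-a\pi(\ell)$ increases on $(0,1]$. It then suffices to check $a=1$, which is immediate. Summing the claim over the agents gives
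\[
\sum_i\ln r_i\le n\ln(n/q)-n+\sum_ia_i\pi(k_i)\,.
\]
Since $\int_q^{\ee q}\pi=(\ee-2)q$, Lemma~\ref{lem:layout}(i) bounds the last sum by $q(\eta(q)+\ee-2)$.
\end{proof}

\subsection{The random assignment problem}
Theorem~\ref{thm:main} is the combination of Theorems~\ref{thm:exact} and~\ref{thm:asymp}.

\begin{theorem}\label{thm:exact}
For every $n$, with both maxima taken over the integral profiles,
\begin{equation}\label{eq:exact}
P_n=\max_{(k,a)}\ \min_i\frac{na_i}{k_i}\,,\qquad N_n=\max_{(k,a)}\ \Bigl(\prod_i\frac{na_i}{k_i}\Bigr)^{1/n}.
\end{equation}
Both values are attained by instances with a common order and $0/1$ utilities. The two lower bounds for ordinal mechanisms in Theorem~\ref{thm:main} hold.
\end{theorem}
\begin{proof}
The upper bounds follow from Lemma~\ref{lem:reduce}. Conversely, fix an integral profile. Let all agents rank $n$ items as $1\succ2\succ\dots\succ n$, and let $u_{ij}=1$ for $j\le k_i$ and $u_{ij}=0$ otherwise. PS gives everyone $1/n$ of each item, so agent $i$ has utility $k_i/n$. The allocation of Lemma~\ref{lem:layout}(ii) gives her utility $a_i$. This proves~\eqref{eq:exact}.

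Let $\my$ be the output of any ordinal mechanism on these orders. If the mechanism gives equal bundles to equal agents, then $y_{ij}\le1/n$ for all $i,j$, so its Pareto ratio is at least $\min_ir_i$.

For an arbitrary mechanism, take a uniformly random permutation $\sigma$ of the agents, and give agent $\sigma(i)$ the utilities defined by $k_i$. The output is still $\my$, and $\E\,\my_{\sigma(i)}([k_i])\le k_i/n$. By Jensen's inequality, some $\sigma$ has $\prod_i\my_{\sigma(i)}([k_i])\le\prod_i(k_i/n)$. In that instance, the Nash ratio is at least $(\prod_ir_i)^{1/n}$.
\end{proof}

\begin{remark}
For the Pareto ratio one may take $a_i$ proportional to $k_i$. Hence $n/P_n$ is the minimum of $\max\{k_n,\max_i(k_1+\dots+k_i)/k_i\}$ over the integer sequences $1\le k_1\le\dots\le k_n\le n$. Lemma~\ref{lem:upper}(i) gives $P_n\le H_{\lfloor n/P_n\rfloor}$, and so $P_n<H_n$ for all $n\ge2$. Also $N_n<H_n$ for all $n\ge2$. Indeed, the average gain is at most $H_n$ by Lemma~\ref{lem:layout}(i), so $N_n=H_n$ would force all gains to equal $H_n$.
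\end{remark}

The following construction provides nearly optimal profiles.

\begin{lemma}\label{lem:pack}
For every integer $q\ge1$ there is a list of at least $(q-1)H_q$ pairs $(k_i,a_i)$, with $k_i\in[q]$ and $a_i=k_i/q$, that satisfies~\eqref{eq:profile}.
\end{lemma}
\begin{proof}
Set $\delta_0=0$. For $\ell=1,\dots,q$, divide with remainder: $q+\delta_{\ell-1}=\ell c_\ell+\delta_\ell$, where $0\le\delta_\ell<\ell$. Take $c_\ell$ copies of the pair $(\ell,\ell/q)$. Then $\sum_{k\le\ell}kc_k=q\ell-\delta_\ell$, which gives~\eqref{eq:profile}. The number of pairs is
\[
\sum_{\ell=1}^qc_\ell=qH_q-\sum_{\ell=1}^{q-1}\frac{\delta_\ell}{\ell(\ell+1)}-\frac{\delta_q}q\ge qH_q-(H_q-1)-1\,.\qedhere
\]
\end{proof}

Let $W$ be the Lambert function, defined by $W(s)\ee^{W(s)}=s$. For a constant $c$, put
\[
w_c=W(\ee^cn)=\ln n-\ln\ln n+c+o(1)\,.
\]
Note that $w_c\ee^{-1/w_c}=w_c-1+o(1)$.

\begin{theorem}\label{thm:asymp}
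With $g=w_{\eu+\ee-1}$, we have $P_n=w_{\eu}+O(\ln^2n/n)$ and $N_n=g\ee^{-1/g}+O(\ln^2n/n)$.
\end{theorem}
\begin{proof}
Let $F_c(q)=q(\ln q+c)$. The equation $F_c(q)=n$ has the solution $q_c=n/w_c=\Theta(n/\ln n)$, near which $F_c'=\Theta(\ln n)$. Thus $F_c(q)=n+O(\ln n)$ implies $q=q_c+O(1)$, and then $n/q=w_c+O(\ln^2n/n)$. We also use $H_{\lfloor q\rfloor}=\ln q+\eu+O(1/q)$.

For $q=n/P_n$, Lemma~\ref{lem:upper}(i) gives $F_{\eu}(q)\ge n-O(1)$. This is the upper bound on $P_n$. For the lower bound, let $q$ be the least integer with $(q-1)H_q\ge n$. Then $F_{\eu}(q)=n+O(\ln n)$. Any $n$ of the pairs in Lemma~\ref{lem:pack} form an integral profile in which all gains are $n/q$.

For $N_n$, let $q$ be the least integer with $(q-1)H_q+\lfloor\ee q\rfloor-q\ge n$. Then $q=n/g+O(1)$ and $q(H_q+\ee-1)=n+O(\ln n)$. Lemma~\ref{lem:upper}(ii) gives
\[
\ln N_n\le\ln(n/q)-q/n+O(\ln n/n)\,.
\]
For the converse, let $n$ be large, so that $\ee q\le n$. Take one pair $(\ell,1)$ for each integer $\ell\in(q,\ee q]$, and add pairs from Lemma~\ref{lem:pack} until there are $n$ in total. This is an integral profile: for an integer $\ell>q$, the sum in~\eqref{eq:profile} is at most $q+(\ell-q)$. Since $\int_1^\ee\ln s\,ds=1$, its gains satisfy
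\[
\sum_i\ln r_i=n\ln\frac nq-\sum_{q<\ell\le\ee q}\ln\frac\ell q=n\ln\frac nq-q+O(1)\,.
\]
The two estimates give $\ln N_n=\ln g-1/g+O(\ln n/n)$. As $g=O(\ln n)$, the claim follows.
\end{proof}

\subsection{Submodular constraints}
\begin{proof}[Proof of Theorem~\ref{thm:submod}]
For integer valued $\rho$, combine Lemma~\ref{lem:reduce} with~\eqref{eq:exact}. For real valued $\rho$, combine Lemma~\ref{lem:reduce} with Lemma~\ref{lem:upper} for $\eta(q)=1+\ln q$. By part (i), a Pareto ratio of $n/q$ requires $F_1(q)\ge n$, so this ratio is at most $w_1$. In part (ii), take $q=n/w_\ee$, which is at least $1$ for $n\ge3$. Then $q(\eta(q)+\ee-2)=F_\ee(q)-q=n-q$. Hence the Nash ratio is at most $w_\ee\,\ee^{-1/w_\ee}$.
\end{proof}

\subsection{Random serial dictatorship}
\begin{proof}[Proof of Theorem~\ref{thm:rsd}]
The lower bound is part of Theorem~\ref{thm:exact}. Let $\my$ be the RSD allocation. For a nonempty set $S$ of items, let the random variable $K_S$ be the step at which the last item of $S$ is taken, with $K_S=n$ if this never happens. We first show that every top set $S$ of an agent $i$ satisfies
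\begin{equation}\label{eq:rsd}
\my_i(S)\ge\frac{\E K_S}{n+1}\,.
\end{equation}
Let $J$ be the position of $i$ in the order. Define $K^-$ in the same way as $K_S$, for the run in which $i$ is deleted; again $K^-=n$ if $S$ is never exhausted. Agent $i$ gets an item of $S$ exactly when $J\le K^-$. Since $J$ is uniform on $[n]$ and independent of $K^-$, we have $\my_i(S)=\E K^-/n$.

After any number of the other agents have chosen, every item taken in the run without $i$ is also taken in the run with $i$. This follows by induction. If an agent picks $j$ in the run without $i$, then all items she prefers to $j$ are gone in both runs. So in the run with $i$ she picks $j$, unless it is already gone. Consequently $K_S\le K^-+1$. Moreover, $K_S=K^-$ if $J>K^-$. Therefore $\E K_S\le\E K^-+\Pr[J\le K^-]=(n+1)\my_i(S)$, proving~\eqref{eq:rsd}.

Now let $\mx$ be an allocation with positive Nash welfare. Choose $S_i$ as in~\eqref{eq:top}, and set $a_i=\mx_i(S_i)$ and $k_i=K_{S_i}$. For every order of the agents, $(k,a)$ is an integral profile. Indeed, for an integer $\ell<n$, every $S_i$ with $k_i\le\ell$ is contained in the set of the first $\ell$ items taken. By~\eqref{eq:rsd}, Jensen's inequality, and~\eqref{eq:exact},
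\[
\sum_i\ln\frac{u_i(\mx_i)}{u_i(\my_i)}\le\sum_i\ln\frac{(n+1)a_i}{\E k_i}\le\E\sum_i\ln\frac{(n+1)a_i}{k_i}\le n\ln\Bigl(\frac{n+1}nN_n\Bigr).\qedhere
\]
\end{proof}

\section{Finding envy-free and approximately efficient allocations}\label{sec:ef}
\subsection{Model and preliminaries}
We work in the submodular model and study the convex program of~\cite{GTV}:
\begin{equation}\label{eq:cp}
\begin{aligned}
\max_{\mx\ge0}\quad&\sum_{i\in\agents}\ln u_i(\mx_i)\\
\text{s.t.}\quad&u_i(\mx_i)\ge u_i(\mx_{i'})\quad\forall i,i'\in\agents\,,\\
&|\mx_i|\le1\quad\forall i\in\agents\,,\qquad\sum_{i\in\agents}\mx_i\in\fP(\rho)\,.
\end{aligned}
\end{equation}
For rational data, its feasible region is a rational polytope that can be separated by submodular function minimization. As observed in~\cite{GTV}, the ellipsoid method~\cite{GLS} therefore finds a feasible solution whose value is within $\varepsilon$ of the optimum, in time polynomial in the input size and $\ln(1/\varepsilon)$.

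For $\theta\ge0$, define
\[
h(\theta)=\max_{b\ge0}\bigl\{\ln(1+\theta b)-b\bigr\}=\begin{cases}0&\text{if }\theta\le1\,,\\ \ln\theta-1+1/\theta&\text{if }\theta\ge1\,.\end{cases}
\]
The maximum is attained at $b^*(\theta)=0$ in the first case and at $b^*(\theta)=1-1/\theta$ in the second. The function $h$ is continuously differentiable, and $h(\theta)\ge\ln\theta-1$. For $\kappa>0$, let $U_\kappa$ be the maximal positive solution of
\begin{equation}\label{eq:ode}
U'(\theta)=\kappa+\ln U(\theta)-h(\theta)\,,\qquad U(0)=1\,.
\end{equation}
On $[0,1]$ we have $U_\kappa\ge1$ and $U_\kappa'\ge\kappa$. Since $U_\kappa'\le\kappa+U_\kappa$, the solution cannot blow up. So it either exists on all of $[0,\infty)$ or tends to $0$ at a finite point.

\begin{definition}\label{def:Lambda}
Call $\kappa>0$ \emph{viable} if $U_\kappa$ exists on $[0,\infty)$. Let $\kappa^*$ be the infimum of the viable values, and let $\Lambda=\ee^{\kappa^*}$.
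\end{definition}

By the comparison principle for scalar differential equations, every $\kappa>\kappa^*$ is viable. The next lemma is proved in Appendix~\ref{app:num}.

\begin{lemma}\label{lem:num}
We have $0.149\le\kappa^*\le0.157$, and hence $1.16<\Lambda<1.17$.
\end{lemma}

Let $\phi(B)=B-1-\ln B$, which is decreasing on $(0,1]$. Let $B_\kappa\in(0,1)$ be defined by $\phi(B_\kappa)=\kappa$.

\begin{lemma}\label{lem:slope}
If $\kappa$ is viable, then $\limsup_{\theta\to\infty}U_\kappa'(\theta)\ge\limsup_{\theta\to\infty}U_\kappa(\theta)/\theta\ge B_\kappa$.
\end{lemma}
\begin{proof}
The first inequality holds for every continuously differentiable function. Let $L\ge0$ be the middle term, and suppose that $L<B_\kappa$. For $\theta\ge1$, equation~\eqref{eq:ode} reads $U_\kappa'=\kappa+1+\ln(U_\kappa/\theta)-1/\theta$. The first inequality now gives $L\le\kappa+1+\ln L$. Thus $L>0$ and $\phi(L)\le\kappa$, a contradiction.
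\end{proof}

\subsection{An envy-free allocation from a common menu}
We first turn a viable solution into a convex function. It will be the indirect utility function of the menu.

\begin{lemma}\label{lem:convex}
Let $\kappa\le1/4$ be viable and let $\kappa<B<B_\kappa$. There is a convex, continuously differentiable function $U$ on $[0,\infty)$ such that $U(0)=1$, $0<U'\le B$, $U'(\theta)=B$ for all large $\theta$, and
\begin{equation}\label{eq:loss}
U(\theta)-\theta U'(\theta)\ge0\,,\qquad \ln U(\theta)-U'(\theta)\ge h(\theta)-\phi(B)\qquad\text{for all }\theta\ge0\,.
\end{equation}
\end{lemma}
Such values $B$ exist, since $\phi(1/4)>1/4$ implies $B_\kappa>1/4$.
\begin{proof}
Write $V=U_\kappa$. Since $V'(0)=\kappa<B$, Lemma~\ref{lem:slope} gives a first point $\bar\theta>0$ with $V'(\bar\theta)=B$. We have $V''=V'/V-h'$, which is positive on $[0,1]$. At any zero $\theta>1$ of $V''$,
\[
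V'''=-(V'/V)^2-h''=-(h')^2-h''=-\theta^{-4}<0\,.
\]
So $V''$ is negative at all points after its first zero. By the choice of $\bar\theta$, no zero precedes $\bar\theta$. Thus $V$ is convex on $[0,\bar\theta]$.

Let $U=V$ on $[0,\bar\theta]$. For $\theta\ge\bar\theta$, let $U(\theta)=s+B\theta$, where $s=V(\bar\theta)-B\bar\theta$. Put $\psi=\ln U-h$. As $\kappa<\phi(B)$,
\begin{equation}\label{eq:junction}
\psi(\bar\theta)=B-\kappa>1+\ln B\,.
\end{equation}
Together with $h(\bar\theta)\ge\ln\bar\theta-1$, this gives $V(\bar\theta)>B\bar\theta$, that is, $s>0$. By convexity, $U-\theta U'$ is nonincreasing. It is therefore at least $s$ everywhere.

On $[0,\bar\theta]$, the second inequality in~\eqref{eq:loss} follows from~\eqref{eq:ode}. For $\theta\ge\bar\theta$, it says that $\psi(\theta)\ge1+\ln B$. In this range, $\psi'$ is positive if $\theta\le1$. If $\theta\ge1$, it has the sign of $s-(s-B)\theta$, an affine function that is positive at $\theta=1$. Hence $\psi'$ changes sign at most once on $[\bar\theta,\infty)$, and only from positive to negative. The claim follows from~\eqref{eq:junction} and $\lim_{\theta\to\infty}\psi(\theta)=1+\ln B$.
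\end{proof}

Given such a function $U$ and prices $\vp\in\Rp^\items$, define the menu
\[
M=\bigl\{\mz\in\Rp^\items:\ |\mz|+\theta\pr{\vp}{\mz}\le U(\theta)\ \text{ for all }\theta\ge0\bigr\}\,.
\]
Taking $\theta=0$ shows that $|\mz|\le1$ for all $\mz\in M$. The next lemma says that a favorite bundle from $M$ nearly maximizes log-utility minus cost, whatever the utilities are.

\begin{lemma}\label{lem:menu}
Let $u$ be a nonzero linear utility function with coefficients $u_j\ge0$. There is a maximizer $\mz$ of $u$ over $M$ such that every $\my\ge0$ with $|\my|\le1$ and $u(\my)>0$ satisfies
\[
\ln u(\mz)-\pr{\vp}{\mz}\ \ge\ \ln u(\my)-\pr{\vp}{\my}-\phi(B)\,.
\]
\end{lemma}
\begin{proof}
Let $C=\{(s,b)\in\Rp^2:s+\theta b\le U(\theta)\ \forall\theta\ge0\}$. This set is convex, compact, and down-closed. By~\eqref{eq:loss} and convexity of $U$, it contains the point $(U(\theta)-\theta U'(\theta),U'(\theta))$ for every $\theta$. Hence
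\[
\max_{(s,b)\in C}(s+\theta b)=U(\theta)\qquad\text{and}\qquad\max_{(s,b)\in C}b=B\,.
\]
Let $D$ be the convex hull of the vertices of $\{(\mu,\alpha)\in\Rp^2:\mu+\alpha p_j\ge u_j\ \forall j\}$. By linear programming duality, for all $s,b\ge0$,
\begin{equation}\label{eq:lp}
\max\bigl\{u(\mz):\mz\ge0,\ |\mz|\le s,\ \pr{\vp}{\mz}\le b\bigr\}=\min_{(\mu,\alpha)\in D}(\mu s+\alpha b)\,.
\end{equation}
By the minimax theorem, $\mu s+\alpha b$ has a saddle point on $C\times D$. Fix one, and let $\mz$ attain the maximum in~\eqref{eq:lp} for its $(s,b)$. Then $\mz\in M$ and
\[
u(\mz)=\mu s+\alpha b=\max_{(s',b')\in C}(\mu s'+\alpha b')\,.
\]
Every bundle $\mz'\ge0$ satisfies $u(\mz')\le\mu|\mz'|+\alpha\pr{\vp}{\mz'}$. So $\mz$ maximizes $u$ over $M$, and $u(\my)\le\mu+\alpha\pr{\vp}{\my}$.

\smallskip\noindent\textbf{Case 1: $\mu>0$.} Let $\theta=\alpha/\mu$. Then $s+\theta b=U(\theta)$, while $s+\theta'b\le U(\theta')$ for all $\theta'>\theta$. Thus $b\le U'(\theta)$, and~\eqref{eq:loss} gives
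\[
\ln u(\mz)-\pr{\vp}{\mz}\ge\ln\mu+\ln U(\theta)-U'(\theta)\ge\ln\mu+h(\theta)-\phi(B)\,.
\]
On the other hand, $\ln u(\my)-\pr{\vp}{\my}\le\ln\mu+h(\theta)$ by the definition of $h$.

\smallskip\noindent\textbf{Case 2: $\mu=0$.} Then $\alpha>0$ and $b=B$. Thus $\ln u(\mz)-\pr{\vp}{\mz}\ge\ln\alpha+\ln B-B=\ln\alpha-1-\phi(B)$. On the other hand, $\ln u(\my)-\pr{\vp}{\my}\le\ln\alpha+\ln\pr{\vp}{\my}-\pr{\vp}{\my}\le\ln\alpha-1$.
\end{proof}

\begin{theorem}\label{thm:ef-upper}
Every optimal solution of~\eqref{eq:cp} has Nash ratio at most $\Lambda$.
\end{theorem}
\begin{proof}
Let $\my$ maximize Nash welfare over all allocations, and let $\vs=\sum_i\my_i$. Delete the items with $s_j=0$. Let $\mathcal F$ be the convex set of all envy-free tuples $(\mz_i)_{i\in\agents}$ with $\mz_i\ge0$, $|\mz_i|\le1$, and $u_i(\mz_i)>0$. No supply constraint is imposed on $\mathcal F$. Let
\[
v=\sup\Bigl\{\sum_i\ln u_i(\mz_i):\ \mz\in\mathcal F,\ \sum_i\mz_i\le\vs\Bigr\}\,.
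\]
Since $\vs\in\fP(\rho)$, the optimum of~\eqref{eq:cp} is at least $v$. The tuple with $\mz_i=\vs/(2n)$ for all $i$ lies in $\mathcal F$ and satisfies the supply constraints strictly. By Slater's theorem, there are prices $\vp\ge0$ such that
\[
v\ \ge\ \sum_i\bigl(\ln u_i(\mz_i)-\pr{\vp}{\mz_i}\bigr)+\pr{\vp}{\vs}\qquad\text{for all }\mz\in\mathcal F\,.
\]
Take $\kappa\in(\kappa^*,1/4]$ and $B\in(\kappa,B_\kappa)$, and form the menu $M$ at these prices. Let $\mz_i$ be the bundle given by Lemma~\ref{lem:menu} for $u_i$. All agents choose optimally from the same menu, so $\mz\in\mathcal F$. Therefore
\[
v\ge\sum_i\bigl(\ln u_i(\my_i)-\pr{\vp}{\my_i}-\phi(B)\bigr)+\pr{\vp}{\vs}=\sum_i\ln u_i(\my_i)-n\phi(B)\,.
\]
Let $B\uparrow B_\kappa$, and then $\kappa\downarrow\kappa^*$.
\end{proof}

\subsection{A matching lower bound}
\begin{theorem}\label{thm:ef-lower}
For every $\lambda<\Lambda$, there is an instance of the random assignment problem in which every envy-free allocation has Nash ratio greater than $\lambda$.
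\end{theorem}
\begin{proof}
Fix $\kappa\in(0,\kappa^*)$ and $\varepsilon>0$, and write $U=U_\kappa$. Since $\kappa$ is not viable, there is a $T\ge1$ with $0<U(T)\le\varepsilon$. On $[0,T]$, let $f(\theta)=\exp(-\int_0^\theta dt/U(t))$, so that $f'=-f/U$.

Let $V$ be any positive Lipschitz function on $[0,T]$ with $V(0)\le1$. We have $\ln V\le\ln U+(V-U)/U$ and $\ln U-U'=h-\kappa$. Hence
\[
\int_0^Tf\cdot(\ln V-V')\le\int_0^Tf\cdot(h-\kappa)-\bigl[f\cdot(V-U)\bigr]_0^T\le\int_0^Tf\cdot(h-\kappa)+\varepsilon\,.
\]
Since $U\ge1$ on $[0,1]$, we have $\int_0^Tf\ge1/\ee$. Let $\E$ denote expectation over a random $\theta\in[0,T]$ with density proportional to $f$. Then
\begin{equation}\label{eq:dual}
\E\ln V\le\E V'+\E h-\kappa+\ee\varepsilon\,.
\end{equation}

Let $0=\theta_0<\dots<\theta_n=T$ divide $[0,T]$ into $n$ intervals of equal probability. The instance has agents $0,\dots,n-1$ and $n$ items. Of these, $L=\lceil\sum_{i<n}b^*(\theta_i)\rceil$ items are \emph{special} and the rest are \emph{ordinary}. Agent $i$ values special items at $1+\theta_i$ and ordinary items at $1$. There is a complete allocation $\my$ that gives each agent $i$ at least $b^*(\theta_i)$ of special items. It satisfies $\ln u_i(\my_i)\ge h(\theta_i)+b^*(\theta_i)$, so as $n\to\infty$,
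\begin{equation}\label{eq:opt}
\ln\NSW(\my)\ge\E h+L/n-o(1)\,.
\end{equation}

Let $\mx$ be envy-free with positive Nash welfare, and let $b_i$ be the amount of special items in $\mx_i$. Define $V(\theta)=\max_i(|\mx_i|+\theta b_i)$. This function is positive, convex, and nondecreasing, with $V(0)\le1$ and $V'\le1$. Envy-freeness says that $V(\theta_i)=|\mx_i|+\theta_ib_i=u_i(\mx_i)$. In particular, $b_i$ is a subgradient of $V$ at $\theta_i$. Thus $V'\le b_i$ almost everywhere on $(\theta_{i-1},\theta_i)$ for $1\le i<n$, and so $\E V'\le(L+1)/n$. Monotonicity of $V$ and~\eqref{eq:dual} now give
\[
\ln\NSW(\mx)=\frac1n\sum_{i<n}\ln V(\theta_i)\le\E\ln V\le\frac{L+1}n+\E h-\kappa+\ee\varepsilon\,.
\]
By~\eqref{eq:opt}, the Nash ratio of $\mx$ is at least $\exp(\kappa-\ee\varepsilon-o(1))$, uniformly in $\mx$. Choose $\kappa$ close to $\kappa^*$, then $\varepsilon$ small, and then $n$ large.
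\end{proof}

Theorem~\ref{thm:ef} follows from Theorems~\ref{thm:ef-upper} and~\ref{thm:ef-lower} and Lemma~\ref{lem:num}. For its algorithmic part, since $\Lambda<1.17$, it suffices to solve~\eqref{eq:cp} to a small constant accuracy.

\subsection{Complete allocations}
We return to unit supplies and use the following existence theorem (\cite{HZ}; see \cite[Proposition~3.3]{GTV} for this form). If $m\ge n$, there are prices $\vp\ge0$ and a complete allocation $\mz$ with two properties. Each $\mz_i$ maximizes $u_i$ over the nonnegative bundles of size at most $1$ and cost at most $1$. Each item with a positive price is fully allocated. In particular, $\mz$ is envy-free and $\sum_jp_j\le n$.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\mx$ be an optimal solution of~\eqref{eq:cp} with the additional constraints $|\mx_i|=1$. The equilibrium allocation $\mz$ is feasible for this program. First-order optimality of $\mx$ therefore gives $\sum_iu_i(\mz_i)/u_i(\mx_i)\le n$.

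Suppose that an allocation $\my$ has $u_i(\my_i)\ge\gamma u_i(\mx_i)$ for all $i$, where $\gamma>0$. Let $b_i=\pr{\vp}{\my_i}$, so that $\sum_ib_i\le n$. Agent $i$ can afford $\my_i/\max\{1,b_i\}$. Moreover, $1/\max\{1,b\}\ge1-b/4$ for all $b\ge0$. Hence
\[
n\ge\sum_i\frac{u_i(\mz_i)}{u_i(\mx_i)}\ge\gamma\sum_i\Bigl(1-\frac{b_i}4\Bigr)\ge\frac34\gamma n\,.
\]
So the Pareto ratio of $\mx$ is at most $4/3$.

Finally, let $\mx'$ be a feasible solution whose value is within $\delta$ of the optimum, and put $t_i=u_i(\mx_i')/u_i(\mx_i)$. First-order optimality gives $\sum_it_i\le n$, and so $\sum_i(t_i-1-\ln t_i)\le\delta$. All terms of this sum are nonnegative, so every $t_i$ is $1-O(\sqrt\delta)$ or larger. It suffices to take $\delta$ to be a small multiple of $\varepsilon^2$.
\end{proof}

\begin{example}\label{ex:complete}
For complete allocations, the Nash ratio $\ee^{1/\ee}$ cannot be improved. Take $n$ items, of which $L=\lfloor n/\ee\rfloor$ are special. Let $L$ agents value special items at $1$ and the others at $0$. Let the remaining agents value special items at $1+\varepsilon$ and the others at $1$. In a complete envy-free allocation, everyone gets the same amount $L/n$ of special items. Giving these items to the first group instead yields Nash welfare $1$. So the Nash ratio is at least $(n/L)^{L/n}/(1+\varepsilon)$, which tends to $\ee^{1/\ee}$ as $n\to\infty$ and $\varepsilon\to0$.
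\end{example}

\section{Efficiency of the eating algorithm with chores}\label{sec:chores}
\subsection{Model and preliminaries}
There are $m\ge n\ge2$ chores with unit supply. The disutility of agent $i$ is $d_i(\mx_i)=\sum_jd_{ij}x_{ij}$, where all $d_{ij}$ are positive, and $j\succ_ij'$ implies $d_{ij}\le d_{ij'}$. All allocations are complete. PS is run with the orders $\succ_i$ as before. The Pareto ratio of $\my$ is $\max_\mx\min_id_i(\my_i)/d_i(\mx_i)$. For a bundle of size one,
\begin{equation}\label{eq:layers}
d_i(\mx_i)=\min_jd_{ij}+\sum_Sc_{i,S}\bigl(1-\mx_i(S)\bigr)\,,
\end{equation}
where $S$ ranges over the top sets of $i$, and the coefficients $c_{i,S}\ge0$ are the differences between consecutive disutilities.

\subsection{The random assignment problem with chores}
Let $Q=\binom n2+1$, so that $Q/n=\frac{n-1}2+\frac1n\ge1$. Theorem~\ref{thm:chores} follows from the next lemma and example.

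\begin{lemma}
The Pareto ratio of the PS allocation $\my$ is at most $Q/n$.
\end{lemma}
\begin{proof}
Suppose that $\gamma>1$ and $d_i(\my_i)\ge\gamma d_i(\mx_i)$ for all $i$. The constant term in~\eqref{eq:layers} is positive. So every agent $i$ has a top set $S_i$ with
\[
1-\my_i(S_i)>\gamma\bigl(1-\mx_i(S_i)\bigr)\ge0\,.
\]
Lemma~\ref{lem:reduce}, applied to these sets, gives an integral profile with $k_i\le n-1$ and
\[
1-a_i\le\frac{n-k_i}{n\gamma}\qquad\text{for all }i\,.
\]
Let $\nu_\ell$ be the number of agents with $k_i\le\ell$. Since $\nu_{n-1}=n$, there is a least $K\in[n-1]$ with $\Delta:=\nu_K-K\ge1$. By~\eqref{eq:profile}, $\Delta\le\sum_{i:k_i\le K}(1-a_i)$. Using $\nu_\ell\le\ell$ for $\ell<K$, we obtain
\[
n\gamma\Delta\le\sum_{i:\,k_i\le K}(n-k_i)=(n-K)\nu_K+\sum_{\ell=1}^{K-1}\nu_\ell\le(n-K)(K+\Delta)+\binom K2\,.
\]
Dividing by $\Delta\ge1$ gives $n\gamma\le(n-K)(K+1)+\binom K2$. When $K\le n-2$ is replaced by $K+1$, the right side grows by $n-K-2\ge0$. It is therefore at most its value at $K=n-1$, which is $Q$.
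\end{proof}

\begin{example}
Let all agents rank $n$ chores as $1\succ\dots\succ n$, and let $k_i=\min\{i,n-1\}$. Set $d_{ij}=\varepsilon$ for $j\le k_i$ and $d_{ij}=1+\varepsilon$ otherwise. PS returns the uniform allocation, as does every mechanism that gives equal bundles to agents with equal orders. Agent $i$ then has disutility $\varepsilon+(n-k_i)/n$.

Note that $\sum_i(n-k_i)=Q$, and put $a_i=1-(n-k_i)/Q$. Then $(k,a)$ is an integral profile: at most $\ell$ agents have $k_i\le\ell$ when $\ell\le n-2$, and $\sum_ia_i=n-1$. Take the allocation of Lemma~\ref{lem:layout}(ii), which does not use chore $n$, and add $(n-k_i)/Q$ of chore $n$ to the bundle of each agent $i$. The result is a complete allocation in which agent $i$ has disutility $\varepsilon+(n-k_i)/Q$. As $\varepsilon\to0$, the improvement factor of every agent tends to $Q/n$.
\end{example}

\appendix
\section{Numerical bounds on the price of envy-freeness}\label{app:num}
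\begin{proof}[Proof of Lemma~\ref{lem:num}]
On $[1,\infty)$, we compare $U_\kappa$ with functions $V(\theta)=B(\theta+1)+d/\theta$, where $B\ge1/2$ and $d>0$. With $t=1/\theta$ and $c=d/B$, direct calculation gives
\[
V'-\ln V+h=\phi(B)-G(t)\,,\qquad\text{where}\quad G(t)=\ln(1+t+ct^2)-t+dt^2\,.
\]
We have $G(0)=0$ and
\begin{equation}\label{eq:G}
G'(t)=\frac{t\,\bigl[(2c+2d-1)+(2d-c)t+2cdt^2\bigr]}{1+t+ct^2}\,.
\end{equation}
Since $B\ge1/2$, we have $2d\ge c$. So the bracket in~\eqref{eq:G} is increasing in $t\ge0$.

\smallskip\noindent\textbf{The value $\kappa=0.157$ is viable.} On $[0,1]$, equation~\eqref{eq:ode} is autonomous. We use the substitution $r=\kappa+\ln U$ and the inequality $\ee^r\le1+r+0.6r^2$ for $0\le r\le0.4$. The time that the autonomous equation takes to reach $\ee^{0.228}$ is
\[
\ee^{-\kappa}\int_{0.157}^{0.385}\frac{\ee^r}r\,dr\le\ee^{-\kappa}\Bigl(\ln\frac{385}{157}+0.228+0.3\,(0.385^2-0.157^2)\Bigr)<1.163\,\ee^{-\kappa}<1\,.
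\]
Hence $U_\kappa(1)>\ee^{0.228}>1.256$.

Take $B=0.54$ and $d=B/(2+2B)$. Then $2c+2d=1$, so $G\ge0$ by~\eqref{eq:G}. Also $\phi(B)<0.1562<\kappa$, and so $V'\le\kappa+\ln V-h$ on $[1,\infty)$. Finally, $V(1)<1.2554<U_\kappa(1)$. By the comparison principle, $U_\kappa\ge V>0$ for all $\theta\ge1$. Thus $\kappa$ is viable.

\smallskip\noindent\textbf{The value $\kappa=0.149$ is not viable.} On $[0,1]$ we have $U_\kappa'\le\kappa+U_\kappa-1$. Hence $U_\kappa(1)\le1+\kappa(\ee-1)<1.2561$.

Take $B=0.545$ and $d=1/6$, so that $V(1)>1.2566$. By~\eqref{eq:G}, $G'$ changes sign at most once, and only from negative to positive. So on $[0,1]$ we have $G\le\max\{0,G(1)\}<0.0022$. As $\phi(B)>0.1519$, it follows that $V'\ge\kappa+\ln V-h$ on $[1,\infty)$. If $\kappa$ were viable, the comparison principle would give $U_\kappa\le V$ there, and so $\limsup U_\kappa(\theta)/\theta\le B$. But $\phi(B)>\kappa$ means that $B<B_\kappa$, contradicting Lemma~\ref{lem:slope}.

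\smallskip
Thus $0.149\le\kappa^*\le0.157$. It remains to note that $\ln1.16<0.149$ and $\ln1.17>0.157$.
\end{proof}

\end{document}
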